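\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage[text={6.5in,9.0in},centering]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[The Flory exponent of self-repellent fBm]{On the Flory exponent of self-repellent\\ fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

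\begin{abstract}
Flory's argument predicts that a self-repellent fractional Brownian motion in $\R^d$, with duration $T$ and Hurst index $H$, has radius
\[
 R_T\approx T^{\nu_F},\qquad \nu_F=\frac{2(1+H)}{d+2}.
\]
This is known for $d=1$. We prove the predicted upper bound in the plane for every $H<1/2$, up to a factor $(\log T)^{1/4}$, and in every dimension for $H<1/(d+1)$, up to a constant. The repulsion may have any strength, and the bounds also hold for the fractional Edwards model. We obtain matching lower bounds for repulsions with a slowly decaying tail. For repulsions of finite range the lower bound remains open.
\end{abstract}

\maketitle

\section{Introduction}

A long polymer in a good solvent swells because its monomers repel one another. The standard models of this effect are the \textit{self-avoiding walk}~\cite{MS} and its continuous relative, the \textit{Edwards model}~\cite{Edwards}. Flory~\cite{Flory} estimated the size of the polymer by balancing an elastic energy against a mean-field repulsion. His argument gives the exponents $3/4$ in the plane and $3/5$ in space, and it has been hard to justify outside dimension one. Self-avoiding walk on $\Z^d$, $d\ge2$, is known to be sub-ballistic~\cite{DCH,APPP}. A recent preprint~\cite{OpenAI} obtains the exponent $3/4$ for several laws on the honeycomb lattice.

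Here we consider the model in which the underlying path is a \textit{fractional Brownian motion} (fBm). Its Edwards measure was constructed for $dH\le1$ in~\cite{GOSS}, and Flory's argument was adapted to it in~\cite{BOS}; see also~\cite{BBCES}. For $H<1/2$, fBm is a chain whose monomers are all joined in pairs by harmonic springs. With repulsion added, it has been used to model crumpled polymers~\cite{AANP}.

\emph{Throughout the paper $0<H<1/2$.} Let $B=\{B_t\}_{t\in\R}$ be an fBm in $\R^d$ under $\PP$. Its coordinates are independent centered Gaussian processes with covariance $\frac12(|t|^{2H}+|s|^{2H}-|t-s|^{2H})$. By a \textit{kernel} we mean a bounded, continuous, radial function $V\colon\R^d\to[0,\infty)$. For $\beta,T>0$, put
\begin{equation}\label{E:Q}
 U(x)\coloneqq\beta\int_0^T\!\!\int_0^T V(x_t-x_s)\,\ud s\,\ud t,\qquad
 Z_T\coloneqq\E\big[e^{-U(B)}\big],\qquad
 \ud\Q_T\coloneqq\frac{e^{-U(B)}}{Z_T}\,\ud\PP .
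\end{equation}
The main example is $V_\circ(z)\coloneqq|\mathbf B_1(0)\cap\mathbf B_1(z)|$, the overlap volume of two unit balls. In that case $U(B)=\beta\int L_T(z)^2\,\ud z$, where $L_T(z)$ is the time spent in $\mathbf B_1(z)$ during $[0,T]$. This is the self-repellent fBm of Chen, Kuzgun, Mueller and Xia~\cite{CKMX}.

The \textit{radius of gyration} and the \textit{diameter} are
\[
 R_T\coloneqq\Big[\frac1T\int_0^T|B_t-\overline B_T|^2\,\ud t\Big]^{1/2}
 \quad\text{and}\quad D_T\coloneqq\max_{s,t\in[0,T]}|B_t-B_s|,
\]
where $\overline B_T\coloneqq T^{-1}\int_0^TB_t\,\ud t$. Both $R_T$ and the end-to-end distance $|B_T|$ are at most $D_T$. Flory's argument minimizes $R^2T^{-2H}+\beta T^2R^{-d}$ over $R$. For $dH<2$ it leads to the conjecture of~\cite{BOS}:
\begin{equation}\label{E:conj}
 R_T\approx\beta^{\frac1{d+2}}\,T^{\nu_F},\qquad\text{with}\quad\nu_F\coloneqq\frac{2(1+H)}{d+2}.
\end{equation}

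The case $d=1$ is proved in~\cite{CKMX}. For $d\ge2$, neither of the bounds in that paper attains $\nu_F$, and we know of no later published improvement. In the plane, for instance, its upper exponent is $(2-H-2H^2)/(3-4H)$, which tends to $1$ as $H\uparrow1/2$. Our first result is the upper half of~\eqref{E:conj} in the plane.

\begin{theorem}[$d=2$]\label{T:plane}
Let $d=2$, $V=V_\circ$, $H\in(0,1/2)$ and $\beta>0$. There is a constant $C=C(H,\beta)$ such that, for all $T\ge3$,
\[
 \Q_T\Big(R_T\le D_T\le C\,T^{\frac{1+H}{2}}(\log T)^{1/4}\Big)\ge1-\exp\big(-T^{1-H}\big).
\]
\end{theorem}

The exponent $(1+H)/2$ equals $\nu_F$, and it tends to Flory's value $3/4$ as $H\uparrow1/2$. For smaller $H$, a second method reaches $\nu_F$ in all dimensions. It loses no logarithm and gives the conjectured power of $\beta$.

\begin{theorem}[$d\ge2$]\label{T:all}
Let $d\ge2$, $V=V_\circ$ and $\beta>0$.
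\begin{enumerate}[\rm(a)]
\item If $H<1/(d+1)$, there is $C=C(d,H)$ such that, whenever $\beta T^{2-dH}\ge1$,
\[
 \Q_T\Big(R_T\le D_T\le C\beta^{\frac1{d+2}}T^{\nu_F}\Big)\ge1-\exp\Big(-\big(\beta T^{2-dH}\big)^{\frac2{d+2}}\Big).
\]
\item If $1/(d+1)\le H<1/2$ and $\nu>\min\{2H,(1+H)/2\}$, then $\Q_T(D_T\le T^\nu)\to1$ as $T\to\infty$.
\end{enumerate}
\end{theorem}

At $H=1/(d+1)$ the threshold in (b) is again $\nu_F$. Part (a) holds for every integrable kernel, with $C$ depending also on $\|V\|_1$. The next theorem shows that its exponent is optimal in this class. It also gives a family of models for which Flory's formula is exact.

\begin{theorem}[Kernels with a tail]\label{T:tail}
Let $d\ge1$, $\beta>0$, $0<\lambda\le d$ and $H<\min\{1/2,1/(1+\lambda)\}$. There are $c,C>0$ such that the following bounds hold with $\Q_T$-probability tending to one.
\begin{enumerate}[\rm(a)]
\item If $\lambda<d$ and $V(z)=(1+|z|)^{-\lambda}$, then
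\[
 c\,T^{\frac{2(1+H)}{\lambda+2}}\le R_T\le D_T\le C\,T^{\frac{2(1+H)}{\lambda+2}}.
\]
\item If $\lambda=d$ and $V$ is the integrable kernel $V(z)=(1+|z|)^{-d}\log^{-2}(e+|z|)$, then
\[
 c\,T^{\nu_F}(\log T)^{-2/d}\le R_T\le D_T\le C\,T^{\nu_F}.
\]
\end{enumerate}
\end{theorem}

The method of~\cite{CKMX}, which follows Mueller and Neuman~\cite{MN}, estimates the numerator and denominator of $\Q_T$ separately. The resulting errors in the exponential are of order at least $T$. For $d\ge2$ the minimum of Flory's energy is of order $T^{(4-2dH)/(d+2)}=o(T)$, so these errors hide it. We instead compare the numerator directly with the denominator, using transformations that preserve almost all of the local structure of the path.

Let $\zeta$ denote a standard Gaussian vector in $\R^d$, independent of $B$. We say that $(\mathrm V_\lambda)$ holds with constant $A>0$ if
\begin{equation}\tag{$\mathrm V_\lambda$}
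 \beta\,\E\big[V(z+w\zeta)\big]\le A\,w^{-\lambda}\qquad\text{for all $z\in\R^d$ and $w>0$.}
\end{equation}
The expectation is at most $\min\{\|V\|_\infty,\|V\|_1w^{-d}\}$. Hence an integrable kernel satisfies $(\mathrm V_\lambda)$ for every $\lambda\in(0,d]$. The theorems follow from the next two lemmas.

\begin{lemma}\label{L:fold}
Let $d\ge2$. Suppose that $V(z)=0$ for $|z|>2$ and that $(\mathrm V_2)$ holds with constant $A$. There is $K=K(d,H,A)$ such that, for all $T\ge3$,
\[
 \Q_T\bigg(\sup_{0\le s<t\le T}\frac{|B_t-B_s|}{(t-s)^{H/2}}>K\,T^{1/2}(\log T)^{1/4}\bigg)\le\exp\big(-T^{1-H}\big).
\]
\end{lemma}

\begin{lemma}\label{L:cut}
Let $d\ge1$, $\lambda>0$ and $H<1/(1+\lambda)$. Suppose that $(\mathrm V_\lambda)$ holds with constant $A$, and put
\[
 r_T\coloneqq\big(AT^{2+2H}\big)^{\frac1{\lambda+2}},\qquad
 F_T\coloneqq\frac{r_T^2}{T^{2H}}=\frac{AT^2}{r_T^{\lambda}}=\big(AT^{2-\lambda H}\big)^{\frac2{\lambda+2}}.
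\]
There is $C=C(d,H,\lambda)$ such that, for all $T>0$,
\begin{gather}
 \|D_T\|_{L^p(\Q_T)}\le C\sqrt p\;T^H\qquad\text{for all }p\ge\max\{F_T,2/H\},\label{E:moment}\\
 \E^{\Q_T}\Big[\exp\Big(2\beta\int_0^{T/2}\!\ud s\int_{T/2}^T\!\ud t\;V(B_t-B_s)\Big)\Big]\le e^{CF_T}.\label{E:halves}
\end{gather}
\end{lemma}

To prove Lemma~\ref{L:fold} we fold the path along a random hyperplane. To prove Lemma~\ref{L:cut} we cut the interaction along a Cantor set of times and shift the path by the associated staircase function.

Several ingredients come from earlier work. Reflection of polymer paths goes back to Hammersley and Welsh~\cite{HW}, who used it to unfold them. For $H<1/2$ the covariance of fBm is a Green function~\cite{Eisenbaum,MR}, and the signs of such Gaussian fields are known to interact ferromagnetically~\cite{LW}. Our average over hyperplanes resembles Kaufman's argument for projections~\cite{Kaufman}. Lower bounds on $Z_T$ by a shift and Jensen's inequality appear in~\cite{CKMX,MN}. Shifts that move clusters rigidly are familiar from Mermin--Wagner arguments such as~\cite{Richthammer}.

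Section~\ref{S:proof} contains the proofs of the theorems and of the two lemmas. In Section~\ref{S:disc} we treat the Edwards model, compare exponents, and describe what remains open. The appendix collects the facts about fBm that we use.

\section{Proof of the main results}\label{S:proof}

We first deduce the theorems from the lemmas.

\begin{proof}[Proof of Theorem~\ref{T:plane}]
The kernel $V_\circ$ satisfies the assumptions of Lemma~\ref{L:fold}, and $D_T$ is at most $T^{H/2}$ times the supremum in that lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:all}]
In the setting of Lemma~\ref{L:cut}, suppose that $F_T\ge1$. Apply Markov's inequality to~\eqref{E:moment} with $p=2F_T/H$. Since $\sqrt{F_T}\,T^H=r_T$, we get
\begin{equation}\label{E:upper}
 \Q_T(D_T>Cr_T)\le e^{-F_T}.
\end{equation}
Part (a) is the case $\lambda=d$ and $A=\beta\max\{1,\|V_\circ\|_1\}$. In part (b) we have $1/H-1\le d$, so~\eqref{E:upper} holds for every $\lambda\in(0,1/H-1)$ and all large $T$. As $\lambda\uparrow1/H-1$, the exponent $2(1+H)/(\lambda+2)$ of $r_T$ tends to $2H$. The exponent $(1+H)/2$ comes from Lemma~\ref{L:fold}, as in the previous proof.
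\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:tail}]
Both kernels satisfy $(\mathrm V_\lambda)$. In case (a) this is because $\sup_z\E|z+\zeta|^{-\lambda}<\infty$. So~\eqref{E:upper} gives the upper bounds.

By Chebyshev's inequality, $|B_t-\overline B_T|\le2R_T$ outside a set of times of measure at most $T/4$. Each half of $[0,T]$ therefore contains a set of measure $T/4$ on which this bound holds. Write $V(z)=v(|z|)$, where $v$ is decreasing. The exponent in~\eqref{E:halves} is then at least $\beta T^2v(4R_T)/8$. By Markov's inequality, with probability at least $1-e^{-F_T}$,
\[
 \beta\,v(4R_T)\le CF_T/T^2=CA\,r_T^{-\lambda}.
\]
This gives both lower bounds.
\end{proof}

From now on $\|\cdot\|$ is the Cameron--Martin norm~\eqref{E:norm} and $W$ is the Wiener integral. The positive constants $c$ and $C$ may change from line to line.

\subsection{Folding along a random hyperplane---Proof of Lemma~\ref{L:fold}}

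In this subsection constants depend only on $d$, $H$ and $A$. Let $N\coloneqq\lceil T\rceil$. The indices $j,k$ run over $\{-N,\dots,2N-1\}$, and $I_k\coloneqq[k,k+1]$. For a path $x$, define
\[
 \omega_k\coloneqq\sup_{s\ne t\in I_k}\frac{|x_t-x_s|}{|t-s|^{H/2}},\qquad
 \rho_k\coloneqq\sum_j\frac{1+\omega_j}{(1+|j-k|)^{1+2H}}\ \ge\ 1+\omega_k .
\]
We use two consequences of the assumptions on $V$:
\begin{equation}\label{E:V}
 \beta\|V\|_1\le C,\qquad\text{and}\qquad
 \beta\,\E\big[V(z+w\zeta)\big]\le Cw^{-2}e^{-|z|}\quad\text{for }0<w\le1.
\end{equation}
The first follows from $(\mathrm V_2)$ with $z=0$ and $w=1$. For the second, the density of $w\zeta$ at a point $q$ is at most $2^{d/2}e^{-|q|^2/4}$ times that of $\sqrt2\,w\zeta$, and $|q|\ge|z|-2$ whenever $V(z+q)\ne0$.

\bigskip\noindent\textbf{Step 1. An a priori bound.} We show that, for a suitable constant $C_0$,
\begin{equation}\label{E:apriori}
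 Z_T\ge e^{-CT}\qquad\text{and}\qquad\Q_T\Big(\sum_k\rho_k^2>C_0T\Big)\le e^{-2T}.
\end{equation}
Take an independent fBm in $\R^d$ with index $(1+H)/2$. Let $h$ interpolate it linearly between the times $0,1,\dots,N$, and extend $h$ by constants outside $[0,N]$. Write $q=|t-s|$. Then $\E|h_t-h_s|^2\le C\min\{q^2,q^{1+H},N^{1+H}\}$, and $h_t=h_s$ unless the interval between $s$ and $t$ meets $[0,N]$. By~\eqref{E:norm},
\[
 \E\|h\|^2\le C\int_0^\infty(N+q)\min\{q^2,q^{1+H},N^{1+H}\}\,q^{-2-2H}\,\ud q\le CT.
\]
For $s,t\in[0,T]$, each coordinate of $(B+h)_t-(B+h)_s$ has variance at least $c\max\{q^{2H},q^{1+H}\}$. So $(\mathrm V_2)$ gives
\[
 \E\,U(B+h)\le CT\int_0^\infty\min\{q^{-2H},q^{-1-H}\}\,\ud q\le CT.
\]
By~\eqref{E:CM} and Jensen's inequality, $\log Z_T\ge-\E\,U(B+h)-\frac12\E\|h\|^2\ge-CT$.

Next consider the seminorm $f(x)\coloneqq(\sum_k\omega_k^2)^{1/2}$. Stationarity of increments gives $\E f(B)^2\le CT$, and~\eqref{E:Morrey} gives $f(h)\le C\|h\|$ for every Cameron--Martin function $h$. By the Borell--TIS inequality~\cite[Theorem~2.1.1]{AT}, $\PP(f(B)>C\sqrt T+u)\le e^{-cu^2}$ for $u>0$. Moreover $\Q_T\le e^{CT}\PP$, and Young's inequality gives $\sum_k\rho_k^2\le C(T+f^2)$. Taking $u$ to be a large multiple of $\sqrt T$ proves~\eqref{E:apriori}.

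\bigskip\noindent\textbf{Step 2. Folding along a fixed hyperplane.} A unit vector $\theta$ and a real number $\alpha\ne0$ determine a height function $y$, a hyperplane $\Pi$ and a reflection $\sigma$:
\[
 y(z)\coloneqq\theta\cdot z-\alpha,\qquad\Pi\coloneqq\{y=0\},\qquad\sigma z\coloneqq z-2y(z)\theta.
\]
Call $k$ \textit{marked} if $|y(x_t)|\le1$ for some $t\in I_k$. For an integer $n\ge1$ and $g>0$, let $\mathcal A(\theta,\alpha,n,g)$ be the set of paths $x$ with the following four properties.
\begin{enumerate}
\item[(F1)] $\sum_{k\text{ marked}}\rho_k\le n$.
\item[(F2)] $|\{t\in[0,T]:|y(x_t)|\le w\}|\le nw$ for all $w\ge1$.
\item[(F3)] $\mathcal O(\theta,\alpha)\coloneqq\beta\int_0^T\!\int_0^T\one_{\{|y(x_s)|>1\}}V(x_t-\sigma x_s)\,\ud s\,\ud t\le n^2\log T$.
\item[(F4)] There are $w>1$ and closed intervals $I,J\subset[0,T]$ with integer endpoints such that $y(x)\le-w$ on $I$, $y(x)\ge w$ on $J$, and
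\[
 w^2\,|I|\,|J|\,\diam(I\cup J)^{-2-2H}\ge g.
\]
\end{enumerate}
The first three properties limit the cost of folding, and the last one guarantees a gain. We claim that
\begin{equation}\label{E:fold}
 \Q_T\big(\mathcal A(\theta,\alpha,n,g)\big)\le\exp\big(Cn^2\log T-cg\big).
\end{equation}

Almost surely $B$ is not on $\Pi$ at any integer time. The \textit{pattern} of a path consists of its set of marked indices and of the side of $\Pi$ on which it lies at each integer of $[-N,2N]$. The side at time $0$ is fixed, and the side can change only across a marked interval. Under (F1) at most $n$ indices are marked, so at most $(6N+1)^n$ patterns occur. It suffices to prove~\eqref{E:fold} for the subset $\mathcal A'$ of paths with one given pattern.

Let $\Gamma$ be the union of the unmarked intervals $I_k$ and the integers of $[-N,2N]$. This set is now deterministic. Put
\[
 X\coloneqq B|_\Gamma,\qquad S_m\coloneqq\Gamma\cap2^{-m}\Z,\qquad
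 G\coloneqq[0,T]\cap\Gamma,\qquad G'\coloneqq[0,T]\setminus\Gamma .
\]
Then $|G'|\le n$. Let $U_G$ be defined as $U$, with both integrals restricted to $G$. The pattern assigns a side of $\Pi$ to each component of $\Gamma$. Let $\Phi$ be the involution of $C(\Gamma;\R^d)$ that applies $\sigma$ on the components whose side does not contain the origin, and the identity on the others.

\medskip\noindent\textit{The Gaussian gain.} Let $\mathcal C\subset C(\Gamma;\R^d)$ consist of the paths that lie on the assigned sides and satisfy (F4) with $I,J\subset\Gamma$. Note that $X\in\mathcal C$ on $\mathcal A'$. We show that, for every measurable $\Psi\ge0$,
\begin{equation}\label{E:gain}
 \E\big[\one_{\mathcal C}(X)\,\Psi(\Phi X)\big]\le e^{-cg}\,\E\big[\Psi(X)\big].
\end{equation}
For $x\in\mathcal C$, the difference $|x_t-x_s|^2-|(\Phi x)_t-(\Phi x)_s|^2$ equals $4|y(x_s)y(x_t)|$ if $x_s$ and $x_t$ are on opposite sides of $\Pi$, and it vanishes otherwise. Let $\pi_m$ be the density of $(B_s)_{s\in S_m\setminus\{0\}}$. There are only finitely many possible pairs $(I,J)$. So Lemma~\ref{L:springs}(i),(ii) give, for all large $m$ and all $x\in\mathcal C$,
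\[
 \frac{\pi_m(x)}{\pi_m(\Phi x)}\le\exp\Big(-2w^2\sum_{s\in S_m\cap I}\ \sum_{t\in S_m\cap J}c^{S_m}_{st}\Big)\le e^{-cg}.
\]
The map $\Phi$ fixes the value at time $0$ and preserves Lebesgue measure in the remaining coordinates. This proves~\eqref{E:gain} when $\Psi$ depends on finitely many dyadic times. The general case follows by the monotone class theorem.

\medskip\noindent\textit{Restoring the marked intervals.} Let $\delta_t\coloneqq\dist(t,\Z)$. With the probability weights $p^S_t$ of Lemma~\ref{L:springs}(iv), put
\[
 \bar y_t(x)\coloneqq\limsup_{m\to\infty}\sum_{s\in S_m}p_t^{S_m}(s)\,|y(x_s)|,\qquad t\in G'.
\]
Suppose that $x\in\mathcal A'$ and $t\in G'\cap I_k$, so that $k$ is marked. For $s\in S_m$ we have $|y(x_s)|\le1+\sum_j\omega_j$, where the sum is over those $j$ for which $I_j$ meets the closed interval between $t$ and $s$. An index $j$ can occur only if $|s-t|\ge|j-k|-1$. The tail bound~\eqref{E:tail} applies for $r\le N$. Since $|s-t|\le2N$, it extends to all $r>0$ after a change of constant. Hence $\bar y_t(x)\le C\rho_k$. As $2H<1$, property (F1) gives a constant $C_1$ such that
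\begin{equation}\label{E:good}
 \int_{G'}\delta_t^{-2H}\big(2+\bar y_t(x)\big)\,\ud t\le C_1n.
\end{equation}
Let $\mathcal G\subset C(\Gamma;\R^d)$ consist of the paths that satisfy~\eqref{E:good} and satisfy (F2) with $G$ in place of $[0,T]$. Both conditions involve only $|y(x)|$, so $\mathcal G$ is invariant under $\Phi$. Thus $\Phi X\in\mathcal G$ on $\mathcal A'$.

Under $\PP$ and given $X$, the variable $B_t$ with $t\in G'$ has the law of $b_t+w_t\zeta$, where $b_t\coloneqq\E[B_t\mid X]$. By Lemma~\ref{L:springs}(iii),(iv) and martingale convergence, $c\,\delta_t^H\le w_t\le1$ and $|y(b_t)|\le\bar y_t(X)$. If $X\in\mathcal G$, then (F2) yields
\[
 \int_Ge^{-|b_t-X_s|}\,\ud s=\int_0^\infty e^{-q}\,\big|\{s\in G:|b_t-X_s|\le q\}\big|\,\ud q\le n\big(2+\bar y_t(X)\big).
\]
By~\eqref{E:V} and~\eqref{E:good}, the pairs with one time in $G$ and one in $G'$ contribute at most $Cn^2$ to $\E[U(B)\mid X]$.

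For $s,t\in G'$, each coordinate of $B_t-B_s$ has conditional variance at least $c\min\{\delta_t,|t-s|\}^{2H}$. To see this, condition also on $B_s$ and apply Lemma~\ref{L:springs}(iii). By $(\mathrm V_2)$, these pairs contribute at most
\[
 C\int_{G'}\int_{G'}\big(\delta_t^{-2H}+|t-s|^{-2H}\big)\,\ud s\,\ud t\le Cn^2.
\]
Therefore $\E[U(B)\mid X]\le U_G(X)+Cn^2$ almost surely on $\{X\in\mathcal G\}$. Set $\Psi\coloneqq\one_{\mathcal G}\,e^{-U_G}$. The conditional Jensen inequality gives
\begin{equation}\label{E:restore}
 \E\big[\Psi(X)\big]\le e^{Cn^2}Z_T.
\end{equation}

\medskip\noindent\textit{The new contacts.} On $\mathcal A'$, the map $\Phi$ leaves $V(X_t-X_s)$ unchanged when $X_s$ and $X_t$ are on the same side of $\Pi$. Otherwise it replaces this quantity by $V(X_t-\sigma X_s)$, because $V$ is radial. Also $|y(X_s)|>1$ for almost every $s\in G$. So (F3) gives
\[
 U(B)\ge U_G(X)\ge U_G(\Phi X)-n^2\log T\qquad\text{on }\mathcal A'.
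\]
Combining this with~\eqref{E:gain} and~\eqref{E:restore}, we obtain
\[
 \E\big[\one_{\mathcal A'}e^{-U(B)}\big]\le e^{n^2\log T}\,\E\big[\one_{\mathcal C}(X)\Psi(\Phi X)\big]\le e^{Cn^2\log T-cg}\,Z_T.
\]
This proves~\eqref{E:fold}.

\bigskip\noindent\textbf{Step 3. Choosing the hyperplane.} This step is deterministic. Let $K$ be large, and let $x$ be a path with $x_0=0$ such that
\begin{equation}\label{E:bad}
 \sum_k\rho_k^2\le C_0T\qquad\text{and}\qquad
 M\coloneqq\sup_{0\le s<t\le T}\frac{|x_t-x_s|}{(t-s)^{H/2}}>K\,T^{1/2}(\log T)^{1/4}.
\end{equation}
We measure sets of hyperplanes by $\ud\theta\,\ud\alpha$, where $\ud\theta$ is surface measure. We claim that there is an integer $n$ with $n^2\log T\ge T^{1-H}$ such that
\begin{equation}\label{E:many}
 \iint_{|\alpha|\le CT}\one\big\{x\in\mathcal A(\theta,\alpha,n,c_1K^2n^2\log T)\big\}\,\ud\theta\,\ud\alpha\ge1.
\end{equation}
Here $c_1>0$, and none of the constants depends on $K$.

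By the Cauchy--Schwarz inequality, $|x_t|\le\sum_k\omega_k\le CT$ on $[0,T]$. Choose $a<b$ in $[0,T]$ such that
\[
 r\coloneqq|x_b-x_a|\ge\tfrac12M\ell^{H/2},\qquad\text{where }\ell\coloneqq b-a.
\]
If $\ell\le1$, then $r\le2\sqrt{C_0T}\,\ell^{H/2}$, which is impossible for large $K$. So $\ell>1$, and $\frac12K\sqrt T\le r\le\sqrt{(\ell+2)C_0T}$. Thus $r$ and $\ell$ exceed any given constant once $K$ is large. Define
\[
 n_0\coloneqq\frac{M^2}{Kr\sqrt{\log T}},\qquad n\coloneqq\lceil n_0\rceil .
\]
Then $n_0\ge KT/r\ge1$, so $n\le2n_0$. Since $r\le MT^{H/2}$, we also have $n^2\log T\ge M^2T^{-H}K^{-2}\ge T^{1-H}$.

Define $\kappa$ by $2\kappa^{H/2}=1/16$. Choose intervals $I\subset[a,a+\kappa\ell]$ and $J\subset[b-\kappa\ell,b]$ with integer endpoints and with lengths at least $\kappa\ell/2$. By the definition of $M$, we have $|x_t-x_a|\le r/16$ on $I$ and $|x_t-x_b|\le r/16$ on $J$. Let $\mathcal P$ be the set of $(\theta,\alpha)$ with
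\[
 \theta\cdot(x_b-x_a)\ge r/2\qquad\text{and}\qquad\big|\alpha-\tfrac12\,\theta\cdot(x_a+x_b)\big|\le r/8 .
\]
It has measure $c_dr$ for some $c_d>0$, and $|\alpha|\le CT$ on it. For $(\theta,\alpha)\in\mathcal P$ we have $y(x)\le-r/16$ on $I$ and $y(x)\ge r/16$ on $J$. Furthermore,
\[
 \frac{r^2}{\ell^{2H}}\ge\frac{M^4}{16r^2}=\frac{K^2n_0^2\log T}{16}\ge\frac{K^2n^2\log T}{64}.
\]
So (F4) holds throughout $\mathcal P$, with $w=r/16$ and $g=c_1K^2n^2\log T$.

We now discard the hyperplanes for which another property fails. For fixed $\theta$, an index $k$ is marked only when $\alpha$ lies in an interval of length at most $2+\omega_k\le2\rho_k$. By Markov's inequality, (F1) fails on a set of measure at most $C\sum_k\rho_k^2/n\le CT/n$. Next apply the Hardy--Littlewood maximal inequality to the image of Lebesgue measure on $[0,T]$ under $t\mapsto\theta\cdot x_t$. It shows that (F2) fails on a set of measure at most $CT/n$.

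For (F3) we prove that
\begin{equation}\label{E:overlap}
 \iint\one_{\{\text{(F2) holds}\}}\,\mathcal O(\theta,\alpha)\,\ud\theta\,\ud\alpha\le CnT\log T.
\end{equation}
Fix $s,t$ and put $q\coloneqq2+|x_t-x_s|$. By polar coordinates centered at $x_s$, the map $(\theta,\alpha)\mapsto z=\sigma x_s$ sends $\ud\theta\,\ud\alpha$ to $|z-x_s|^{1-d}\,\ud z$. Where the integrand of $\mathcal O$ is nonzero, we have $|z-x_s|>2$ and $|z-x_t|\le2$, and hence $q/3\le|z-x_s|\le q$. Using~\eqref{E:V} and $d\ge2$, we get
\begin{equation}\label{E:pair}
 \beta\iint\one_{\{|y(x_s)|>1\}}V(x_t-\sigma x_s)\,\ud\theta\,\ud\alpha\le C/q.
\end{equation}
Divide the pairs $(s,t)$ into the classes $w\le q<2w$, where $w=2,4,8,\dots$. At most $C\log T$ classes are nonempty. Suppose that a pair of class $w$ contributes to $\mathcal O$ for some hyperplane satisfying (F2). Then $|y(x_s)|\le q/2<w$, so the ball $\mathbf B_{2w}(x_s)$ lies in the slab $\{|y|\le3w\}$. Consequently
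\[
 \big|\{u\in[0,T]:|x_u-x_s|<2w\}\big|\le3nw.
\]
This condition depends only on $s$ and $w$. Integrate~\eqref{E:pair} over the pairs of class $w$ for which it holds. The result is at most $T\cdot3nw\cdot C/w$, and summing over the classes proves~\eqref{E:overlap}.

By~\eqref{E:overlap}, the set on which (F2) holds and (F3) fails has measure at most $CT/n$. In total we have discarded measure at most $CT/n\le Cr/K$. For large $K$, the remaining part of $\mathcal P$ has measure at least $c_dr/2\ge1$. This proves~\eqref{E:many}.

\bigskip\noindent\textbf{Step 4. Conclusion.} By~\eqref{E:many}, Fubini's theorem and~\eqref{E:fold}, the $\Q_T$-probability that $B$ satisfies~\eqref{E:bad} is at most
\[
 CT\sum_{n:\ n^2\log T\ge T^{1-H}}\exp\big(-(cK^2-C)\,n^2\log T\big).
\]
For large $K$ this is at most $\frac12\exp(-T^{1-H})$ for all $T\ge3$. Adding the probability in~\eqref{E:apriori} completes the proof of Lemma~\ref{L:fold}. \qed

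\subsection{Cutting along a Cantor set---Proof of Lemma~\ref{L:cut}}

In this subsection constants depend only on $d$, $H$ and $\lambda$.

\bigskip\noindent\textbf{Step 1. A staircase.} The assumptions on $H$ allow us to choose $\gamma$ with
\begin{equation}\label{E:gamma}
 2H<\gamma<\min\{1,\,2/(1+\lambda)\}.
\end{equation}
Let $m\ge16$ be an integer and put $\eta\coloneqq m^{-1/\gamma}<1/m$. In $[0,1]$ place $m$ disjoint, equally spaced closed intervals of length $\eta$, the first containing $0$ and the last containing $1$. Give the two outer intervals the weights $p_1=p_m=m^{-1/2}$, and share the remaining weight equally among the others. Each inner weight lies in $[1/(2m),1/m]$. Repeating the construction inside each interval defines a self-similar probability measure $\mu$ without atoms. By~\eqref{E:gamma}, we can fix $m$ so large that $\eta^H\le1/4$ and
\begin{gather*}
 q_1\coloneqq\eta^{-2H}\sum_ip_i^2\le3m^{2H/\gamma-1}<1,\qquad
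 q_2\coloneqq\eta\,p_1^{-\lambda}=m^{\lambda/2-1/\gamma}<1,\\
 q_3\coloneqq\eta^2\sum_ip_i^{-\lambda}\le2^\lambda m^{1+\lambda-2/\gamma}<1.
\end{gather*}
Let $\phi(t)\coloneqq\mu((-\infty,t])$. We claim that
\begin{equation}\label{E:stair}
 \|\phi\|<\infty\qquad\text{and}\qquad
 \mathcal J\coloneqq\iint_{-1\le s<t\le2}\frac{\one_{\{\phi(s)\ne\phi(t)\}}}{(\phi(t)-\phi(s))^{\lambda}}\,\ud s\,\ud t<\infty.
\end{equation}

Two independent samples from $\mu$ lie in a common interval of generation $j$ with probability $(\sum_ip_i^2)^j$. If $j$ is the last such generation, their distance is at least $c\eta^j$. So~\eqref{E:Riesz} gives $\|\phi\|^2\le C\sum_jq_1^j<\infty$.

Next, $\phi(t)\ge p_1^{j+1}$ for $t\ge\eta^{j+1}$. Hence
\begin{equation}\label{E:edge}
 \int_0^1(1-\phi(t))^{-\lambda}\,\ud t=\int_0^1\phi(t)^{-\lambda}\,\ud t\le p_1^{-\lambda}\sum_{j\ge0}q_2^j<\infty.
\end{equation}
Let $\mathcal J_0$ be the part of $\mathcal J$ coming from pairs that do not lie in a common interval of the first generation. For such a pair with $\phi(s)\ne\phi(t)$, some first-generation interval $[u,v]$ meets $[s,t]$ in a set of positive $\mu$-measure. This set is $[u,v]$, $[s,v]$ or $[u,t]$. So~\eqref{E:edge} and scaling give $\mathcal J_0<\infty$. Sort the remaining pairs by the last interval of the construction that contains both points. Self-similarity then gives $\mathcal J\le\mathcal J_0\sum_{j\ge0}q_3^j<\infty$, which proves~\eqref{E:stair}.

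\bigskip\noindent\textbf{Step 2. The cost of cutting.} For $a\in\R$ and $j\ge0$, put
\[
 T_j\coloneqq\eta^jT,\qquad\phi_{a,j}(t)\coloneqq\phi\Big(\frac{t-a}{T_j}\Big),\qquad\text{so that}\quad\|\phi_{a,j}\|=T_j^{-H}\|\phi\|.
\]
We keep only the interactions between times on the same step of $\phi_{a,0}$:
\[
 U^a(x)\coloneqq\beta\int_0^T\!\!\int_0^T\one_{\{\phi_{a,0}(s)=\phi_{a,0}(t)\}}V(x_t-x_s)\,\ud s\,\ud t\le U(x),\qquad Z^a\coloneqq\E\big[e^{-U^a(B)}\big].
\]
The measure $\ud\phi_{a,j}$ is at most $p_1^{-j}\,\ud\phi_{a,0}$. So $\phi_{a,j}$ is constant on every step of $\phi_{a,0}$, and
\begin{equation}\label{E:inv}
 U^a(x+\xi\phi_{a,j})=U^a(x)\qquad\text{for all $\xi\in\R^d$ and $j\ge0$.}
\end{equation}
We claim that
\begin{equation}\label{E:glue}
 Z^a\le e^{CF_T}Z_T\qquad\text{for all }a\in\R.
\end{equation}
If $|a|>T$, then $U^a=U$ and there is nothing to prove. Otherwise let $h\coloneqq r_T\,\zeta\,\phi_{a,0}$. By~\eqref{E:CM} and~\eqref{E:inv},
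\[
 Z_T=\E\Big[e^{-U^a(B)}\exp\Big(-(U-U^a)(B+h)-W(h)-\tfrac12\|h\|^2\Big)\Big].
\]
Apply Jensen's inequality in $\zeta$, with $B$ fixed. The term $W(h)$ is linear in $\zeta$ and has mean zero. The mean of $\|h\|^2$ is $d\,\|\phi\|^2F_T$. Since $(t-a)/T\in[-1,2]$ for $t\in[0,T]$, condition $(\mathrm V_\lambda)$ bounds the mean of $(U-U^a)(B+h)$ by $2A\mathcal JT^2r_T^{-\lambda}=2\mathcal JF_T$, whatever the path $B$. This proves~\eqref{E:glue}.

We have $\E^{\Q_T}[e^{U-U^a}]=Z^a/Z_T$. For $a=T/2$, we also have $\phi_{a,0}(s)=0<\phi_{a,0}(t)$ whenever $s\le T/2<t$. So~\eqref{E:glue} implies~\eqref{E:halves}.

\bigskip\noindent\textbf{Step 3. Moments in the staircase directions.} Fix a coordinate vector $\mathbf e$, and write $W_{\mathbf e}(f)\coloneqq W(f\mathbf e)$ for a scalar function $f$. Let $Y\coloneqq W_{\mathbf e}(\phi_{a,j})/\|\phi_{a,j}\|$. For $u\in\R$, formulas \eqref{E:CM}, \eqref{E:inv} and~\eqref{E:glue} give
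\[
 \E^{\Q_T}\big[e^{uY}\big]\le\frac{\E\big[e^{uY-U^a(B)}\big]}{Z_T}=e^{u^2/2}\,\frac{Z^a}{Z_T}\le e^{u^2/2+CF_T}.
\]
Now use $|Y|^p\le p^{p/2}(e^{\sqrt p\,Y}+e^{-\sqrt p\,Y})$. For $p\ge\max\{F_T,2/H\}$ we obtain
\begin{equation}\label{E:Lp}
 \|W_{\mathbf e}(\phi_{a,j})\|_{L^p(\Q_T)}\le C\sqrt p\;T_j^{-H}\qquad\text{for all $a\in\R$ and $j\ge0$.}
\end{equation}

\bigskip\noindent\textbf{Step 4. Increments as superpositions of staircases.} Fix $0\le s<t\le T$, and let $k\coloneqq k_{s,t}$ be the function in~\eqref{E:k}. Then $W_{\mathbf e}(k)=\mathbf e\cdot(B_t-B_s)$. Let $\mu_j$ be the image of $\mu$ under multiplication by $T_j$. Since $k(\cdot-u)-k=k_{t,t+u}-k_{s,s+u}$, the identities~\eqref{E:kfacts} give
\begin{equation}\label{E:approx}
 \|k-k*\mu_j\|\le2T_j^H\qquad\text{and}\qquad\|(k-k*\mu_j)'\|_{L^1}\le4T_j^{2H}.
\end{equation}
Choose $i\ge0$ with $T_{i+1}<t-s\le T_i$. Define $f_i\coloneqq k$ and $f_{j+1}\coloneqq f_j-f_j*\mu_j$ for $j\ge i$. Convolutions commute, so $f_{j+1}$ is the convolution of $k-k*\mu_j$ with a signed measure of total variation at most $2^{j-i}$. By~\eqref{E:kfacts} and~\eqref{E:approx},
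\[
 \|f_j\|\le C\,2^{j-i}T_j^H\qquad\text{and}\qquad\|f_j'\|_{L^1}\le C\,2^{j-i}T_j^{2H}\qquad\text{for all }j\ge i.
\]
In particular $\|f_j\|\to0$, because $\eta^H\le1/4$. Each $f_j$ is absolutely continuous and vanishes at $-\infty$. Therefore
\[
 k=\sum_{j\ge i}f_j*\mu_j=\sum_{j\ge i}\int_\R f_j'(a)\,\phi_{a,j}\,\ud a,
\]
where the sum and the integrals converge in the Cameron--Martin space. The measure $\Q_T$ has a bounded density with respect to $\PP$, so $W_{\mathbf e}$ is continuous from that space to $L^p(\Q_T)$. Minkowski's inequality and~\eqref{E:Lp} now give
\[
 \|\mathbf e\cdot(B_t-B_s)\|_{L^p(\Q_T)}\le C\sqrt p\,\sum_{j\ge i}2^{j-i}T_j^H\le C\sqrt p\,(t-s)^H.
\]
Finally, $D_T\le2\sum_{j\ge0}\max_{0\le l<2^j}|B_{(l+1)2^{-j}T}-B_{l2^{-j}T}|$. Since $1/p\le H/2$,
\[
 \|D_T\|_{L^p(\Q_T)}\le C\sqrt p\,\sum_{j\ge0}2^{j/p}(2^{-j}T)^H\le C\sqrt p\;T^H.
\]
This is~\eqref{E:moment}, and Lemma~\ref{L:cut} is proved. \qed

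\section{Discussion}\label{S:disc}

Table~\ref{Tb} compares the upper bounds for $V=V_\circ$. The constants in Lemmas~\ref{L:fold} and~\ref{L:cut} depend on the interaction only through $A$. This lets us pass to the model for which~\eqref{E:conj} was first stated.

\begin{example}[The fractional Edwards model]
Let $dH<1$. The self-intersection local time $\Lambda_T=\int_0^T\!\int_0^T\delta(B_t-B_s)\,\ud s\,\ud t$ exists as the $L^2(\PP)$ limit of its heat kernel approximations~\cite[Theorem~1]{HN}. The Edwards measure is proportional to $e^{-\beta\Lambda_T}\,\ud\PP$; see~\cite{GOSS}.

Let $V_1$ be a kernel supported in the unit ball with $\|V_1\|_1=1$, and put $V_\varepsilon(z)\coloneqq\varepsilon^{-d}V_1(z/\varepsilon)$ for $\varepsilon\le1$. These approximations have the same $L^2$ limit, by dominated convergence in the Fourier expression for the second moment. So the measures~\eqref{E:Q} for $V_\varepsilon$ converge to the Edwards measure in total variation. Every $V_\varepsilon$ satisfies $(\mathrm V_d)$ with $A=\beta$. Hence \emph{Theorem~\ref{T:plane} and Theorem~\ref{T:all}(a) hold for the Edwards measure}. In the plane this covers every $H$ for which that measure needs no renormalization.
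\end{example}

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|ccc|ccc|}
\hline
 & \multicolumn{3}{c|}{$d=2$} & \multicolumn{3}{c|}{$d=3$}\\
 & $H=\frac14$ & $H=\frac13$ & $H\uparrow\frac12$ & $H\downarrow0$ & $H=\frac14$ & $H=\frac13$\\ \hline
Upper bound in~\cite{CKMX} & $13/16$ & $13/15$ & $1$ & $2/3$ & $11/14$ & $5/6$\\
Upper bound here & $5/8$ & $2/3$ & $3/4$ & $2/5$ & $1/2$ & $2/3$\\
Flory exponent $\nu_F$ & $5/8$ & $2/3$ & $3/4$ & $2/5$ & $1/2$ & $8/15$\\ \hline
\end{tabular}
\medskip
\caption{Exponents of $T$ in the upper bounds for $R_T$, ignoring factors $T^{o(1)}$.}\label{Tb}
\end{table}

\begin{remark}
We have not proved the lower half of~\eqref{E:conj} for $V_\circ$. The lower bounds in Theorem~\ref{T:tail} rely on the tail of the kernel. For $V_\circ$, Lemma~1.3 of~\cite{CKMX} states that $\E[\one_{\{R_T\le r\}}e^{-U(B)}]\le\exp(-c\beta T^2r^{-d})$ for $r\ge1$. Together with~\eqref{E:apriori}, it gives $R_T\ge cT^{1/d}$ with high probability, for all $d\ge2$ and $H<1/2$. The planar exponent therefore lies between $1/2$ and $(1+H)/2$. Simulations of a discrete version of the model in $d=3$ give exponents below $\nu_F$~\cite{AANP}. So the lower half of~\eqref{E:conj} may be false for kernels of finite range.
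\end{remark}

\begin{remark}
Neither proof applies at $H=1/2$. Brownian motion has no long springs for a fold to shorten, and its Cameron--Martin space contains no staircase. The restriction $H<1/(d+1)$ comes from~\eqref{E:gamma}. There the dimension $\gamma$ of the Cantor set must be large enough for the staircase to have finite energy, and small enough for $\mathcal J$ to converge. For $d\ge3$ and $1/(d+1)<H<\min\{1/2,2/d\}$, we do not know whether $\nu_F$ is an upper bound.
\end{remark}

\appendix

\section{Fractional Brownian motion and its Dirichlet form}

We state the facts for one coordinate. For $\R^d$-valued functions, squared norms and Wiener integrals are summed over the coordinates.

The spectral density of fBm is proportional to $|\xi|^{-1-2H}$. Its Cameron--Martin space $\mathcal H$ is therefore the homogeneous Sobolev space of order $H+\frac12\in(\frac12,1)$. By Plancherel's theorem (see~\cite[Section~3]{DPV}), $\mathcal H$ consists of the continuous functions, modulo constants, for which
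\begin{equation}\label{E:norm}
 \|f\|^2=c_H\iint_{\R^2}\frac{(f(t)-f(s))^2}{|t-s|^{2+2H}}\,\ud s\,\ud t<\infty.
\end{equation}
The Wiener integral $W$ maps $\mathcal H$ isometrically onto the Gaussian space of $B$. Let $h\in\mathcal H$, and let $\Psi\ge0$ be a functional of the increments of the path. The Cameron--Martin theorem gives
\begin{equation}\label{E:CM}
 \E\,\Psi(B)=\E\big[\Psi(B+h)\,e^{-W(h)-\|h\|^2/2}\big],\qquad
 \E\big[\Psi(B)\,e^{W(h)}\big]=e^{\|h\|^2/2}\,\E\,\Psi(B+h).
\end{equation}
On a unit interval $I$, the fractional Morrey inequality~\cite[Section~8]{DPV} reads
\begin{equation}\label{E:Morrey}
 \sup_{s\ne t\in I}\frac{(f(t)-f(s))^2}{|t-s|^{2H}}\le C\iint_{I^2}\frac{(f(t)-f(s))^2}{|t-s|^{2+2H}}\,\ud s\,\ud t.
\end{equation}
If $\phi$ is the distribution function of a probability measure $\mu$ without atoms, then~\eqref{E:norm} and Fubini's theorem give
\begin{equation}\label{E:Riesz}
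 \|\phi\|^2=\frac{c_H}{H(1+2H)}\iint|u-v|^{-2H}\,\mu(\ud u)\,\mu(\ud v).
\end{equation}
For $s\le t$, the increment $B_t-B_s$ equals $W(k_{s,t})$, where
\begin{equation}\label{E:k}
 k_{s,t}(u)\coloneqq\tfrac12\big(|u-s|^{2H}-|u-t|^{2H}\big).
\end{equation}
This function is absolutely continuous, vanishes at $\pm\infty$, and is monotone on each of $(-\infty,s]$, $[s,t]$ and $[t,\infty)$. Hence
\begin{equation}\label{E:kfacts}
 \|k_{s,t}\|=(t-s)^H\qquad\text{and}\qquad\|k_{s,t}'\|_{L^1}=2(t-s)^{2H}.
\end{equation}

The next lemma collects consequences of the fact that~\eqref{E:norm} is a Dirichlet form. Its constants depend only on $H$.

\begin{lemma}\label{L:springs}
Let $S\subset\R$ be a finite set containing $0$.
\begin{enumerate}[\rm(i)]
\item There are numbers $c^S_{st}=c^S_{ts}\ge0$ such that, with $x_0=0$, the density of $(B_s)_{s\in S\setminus\{0\}}$ is proportional to $\exp\big(-\frac12\sum_{s<t}c^S_{st}(x_t-x_s)^2\big)$.
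\item Let $I,J$ be disjoint compact intervals. Suppose that $0\in S_m$ and that $2^{-m}\Z\cap(I\cup J)\subset S_m\subset2^{-m}\Z\cap[-m,m]$ for all large $m$. Then, for all large $m$,
\[
 \sum_{s\in S_m\cap I}\ \sum_{t\in S_m\cap J}c^{S_m}_{st}\ge c\,|I|\,|J|\,\diam(I\cup J)^{-2-2H}.
\]
\item $\Var(B_t\mid B_s,\,s\in S)\ge c\,\dist(t,S)^{2H}$.
\item $\E[B_t\mid B_s,\,s\in S]=\sum_{s\in S}p^S_t(s)B_s$ for a probability vector $p_t^S$. If $S$ contains $\Z\cap(t-r,t+r)$, then
\begin{equation}\label{E:tail}
 \sum_{|s-t|\ge r}p_t^S(s)\le Cr^{-1-2H}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The density is proportional to $e^{-\mathcal D_S(x)/2}$, where $\mathcal D_S(x)\coloneqq\min\{\|f\|^2:f=x\text{ on }S\}$. This quadratic form on $\R^S$ vanishes on constants, so it can be written as $\sum_{s<t}c^S_{st}(x_t-x_s)^2$. By~\eqref{E:norm}, $\mathcal D_S(|x|)\le\mathcal D_S(x)$. Taking $x=\one_{\{s\}}-\one_{\{t\}}$ gives $c_{st}^S\ge0$.

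(ii) Minimizing over one variable $x_u$ replaces $c_{st}$ by $c_{st}+c_{su}c_{ut}/\sum_vc_{uv}$. So deleting points can only increase the remaining coefficients, and we may assume that $S_m=2^{-m}\Z\cap[-m,m]$. Let $f$ and $g$ be tent functions of height one on $I$ and $J$. The number $\mathcal D_{S_m}(f)$ is the squared norm of the projection of $f$ onto the span of $\{k_{s,t}:s,t\in S_m\}$. These spaces increase to a dense subspace of $\mathcal H$. By polarization,
\[
 \sum_{s\in S_m\cap I}\ \sum_{t\in S_m\cap J}c_{st}^{S_m}f(s)g(t)\longrightarrow-\langle f,g\rangle=2c_H\iint\frac{f(s)g(t)}{|t-s|^{2+2H}}\,\ud s\,\ud t.
\]
The claim follows.

(iii) For $t\notin S$, the conditional variance is $1/\mathcal D_{S\cup\{t\}}(\one_{\{t\}})$. A tent function centered at $t$ with half-width $\dist(t,S)$ shows that the denominator is at most $C\dist(t,S)^{-2H}$.

(iv) Let $Y$ be the symmetric stable process of index $1+2H\in(1,2)$. It hits every point almost surely. When it is killed at $0$, its Green function $\mathsf G(t,u)$, the mean local time at $u$ starting from $t$, is a constant multiple of $\E[B_tB_u]$; see~\cite{Eisenbaum,MR}. Let $p_t^S$ be the law of the first point of $S$ visited by $Y$ when it starts from $t$. The strong Markov property gives $\mathsf G(t,u)=\sum_sp_t^S(s)\mathsf G(s,u)$ for $u\in S$. So $B_t-\sum_sp_t^S(s)B_s$ is orthogonal to every $B_u$ with $u\in S$, which identifies the conditional mean.

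Let $\tau$ be the hitting time of $\Z$. By scaling, there is $u_0$ such that $\tau\le u_0$ with probability at least $1/2$ from every starting point. Hence the mean of $\tau$ is at most $2u_0$. Take a smooth $\psi\colon\R\to[0,1]$ with $\psi(0)=0$ and $\psi=1$ outside $(-1,1)$. The generator of $Y$ applied to $\psi((\cdot-t)/r)$ is bounded by $Cr^{-1-2H}$. By Dynkin's formula, the process started at $t$ leaves $(t-r,t+r)$ by time $\tau$ with probability at most $Cr^{-1-2H}$. If it does not leave, its first visit to $S$ takes place inside that interval. This proves~\eqref{E:tail}.
\end{proof}

\end{document}
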